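\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\maj}{\operatorname{maj}}
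\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1:} \textsl{#2}\par\smallskip}
\newcommand{\claimdone}[1]{\hfill$\Diamond$~[Claim~#1]\par\medskip}

\begin{document}

\title{Randomization and its failure for cellular automata without conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cellular automaton (CA) $\Phi$ \emph{randomizes} a measure $\mu$ if $\Phi^t\mu$ tends to the measure of maximal entropy along a set of times of density one. Kari and Taati identified two classes of CA with no conservation laws: reversible one-dimensional CA with a \emph{positively expansive transpose}, and \emph{strongly transitive} CA. For each class, they asked whether its members randomize every Gibbs measure.

We answer both questions. First we prove that every CA in the first class randomizes every shift-invariant Gibbs measure. No algebraic structure is assumed, and the proof rests on the equidistribution of fibre measures. Then we show that the answer for the second class is negative. In each dimension $d\geq4$, we construct a CA which maps every cylinder set onto the whole space in finitely many steps, but which fails to randomize an open set of fully supported Bernoulli measures.
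\end{abstract}

\section{Introduction}

Let $\A$ be a finite alphabet, and let $X$ be either a full shift $\A^{\Z^d}$ or a mixing subshift of finite type (SFT) in $\A^\Z$. In dimension one, $\sigma$ is the shift map, $\sigma(\bx)_s=x_{s+1}$. The space $X$ carries a unique measure of maximal entropy $\lambda$, which on a full shift is the uniform Bernoulli measure. A \textbf{cellular automaton} (CA) is a continuous, shift-commuting map $\Phi:X\to X$. It is \textbf{reversible} if it is bijective. We say that $\Phi$ \textbf{randomizes} a probability measure $\mu$ if there is a set $J\subset\N$ of density one such that $\Phi^t\mu\to\lambda$ weak* as $t\to\infty$ in $J$.

\begin{example}\label{X:intro}
(a) Let $\A=\Z_{/2}$ and $\Phi(\bx)_s=x_s+x_{s+1}$. Then $\Phi$ randomizes every fully supported Bernoulli measure \cite{Miyamoto,Lind}.

(b) Let $\A=\Z_{/2}\times\Z_{/2}$ and $\Phi(\bx,\by)_s=(y_s,\,x_s+y_{s+1})$. Then $\Phi$ is reversible, and randomizes every Markov measure with positive transition probabilities \cite{MM}.
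\end{example}

Randomization is a combinatorial form of the second law of thermodynamics; see \cite{Taati}. The published theorems known to us all exploit an algebraic structure in the local rule \cite{FMMN,PY,HMM,PivatoNil,HST}. For abelian CA, Hellouin de Menibus, Salo and Theyssier \cite{HST} found the exact condition. Their theorem includes:

\begin{prop}
Let $\A$ be a finite abelian group, and let $\Phi$ be a CA which is an endomorphism of $\A^\Z$. Then $\Phi$ randomizes every Markov measure with positive transition probabilities if and only if there is no nonzero finite configuration whose support has bounded diameter under iteration.\hfill$\Box$
\end{prop}

For a general surjective CA, the evident obstruction is a conserved quantity. Kari and Taati \cite{KT} proved that there is no nontrivial local conservation law in either of the following classes. The first consists of reversible one-dimensional CA with a \textbf{positively expansive transpose}. This means that the space-time diagrams, read sideways, are those of a positively expansive CA; the formal definition is in \S\ref{S:transpose}. The second consists of \textbf{strongly transitive} CA, for which $\bigcup_{t\geq0}\Phi^t(U)=X$ for every nonempty open set $U$. Example \ref{X:intro}(b) lies in the first class, and Example \ref{X:intro}(a) in the second. Kari and Taati asked whether this is enough for randomization.

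\begin{question}\label{Q:transpose}
Is every Gibbs measure randomized by every reversible one-dimensional CA with a positively expansive transpose?
\end{question}

\begin{question}\label{Q:transitive}
Is every Gibbs measure randomized by every strongly transitive CA?
\end{question}

We take Gibbs measures to be shift-invariant, which in dimension one is automatic for finite-range interactions. To our knowledge, both questions have remained open.

In \S\ref{S:transpose} we state the positive answer to Question \ref{Q:transpose} (Theorem \ref{T:yes}), and reduce it to a problem about unilateral shifts. In \S\ref{S:fibre} we solve that problem by studying fibre measures. In \S\ref{S:majority} we construct a four-dimensional CA which does not randomize. In \S\ref{S:transitive} we prove that it is strongly transitive, so the answer to Question \ref{Q:transitive} is negative (Theorem \ref{T:no}). Question \ref{Q:transitive} places no restriction on the dimension; we do not decide its restriction to $d\leq3$.

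Our starting point is Pivato's work \cite{Pivato} on invariant measures of bipermutative CA. Building on Host, Maass and Mart\'inez \cite{HMM}, he showed that the mass which a fibre measure gives to its own base point is an invariant function, and deduced that fibre measures are equidistributed on their supports. Arguments of this kind go back to Rudolph \cite{Rudolph}. Tal \cite{Tal} has recently taken Pivato's results further, using the Pinsker algebra. Proposition \ref{P:uniform} below is a version of these results, suited to our setting. It yields randomization because the property of charging \emph{entire} fibres passes from a Gibbs measure to the limits of its iterates. The plan of applying a rigidity theorem to such limits is due to Johnson and Rudolph \cite{JR}.

The counterexample is designed to defeat this mechanism. In \cite[\S5]{Pivato}, the fibres of an endomorphic CA are cosets of its kernel, and an invariant measure selects a part of each coset. The fibres of our CA are, up to a relabelling of letters, unions of cosets of a large group. This makes it strongly transitive. But a majority vote allows the limit measures to select just one point from each coset. We borrow the use of arrows to direct an addition rule from Kari \cite{Kari}, and the stability of majority rules from Toom \cite{Toom}.

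\paragraph*{Notation:} $\N=\{0,1,2,\ldots\}$ and $[0..n]=\{0,1,\ldots,n\}$. The Borel sigma-algebra is $\fB$. If $\fp$ is a finite partition and $\fJ$ is a partition or a sigma-algebra, then $I(\fp;\fJ)=H(\fp)-H(\fp\,|\,\fJ)$ is their mutual information. The symmetric difference of sets is written $\triangle$.

\section{Transposed Cellular Automata}\label{S:transpose}

Let $\Psi$ be a surjective CA on a one-dimensional mixing SFT $Y$. It is \textbf{positively expansive} if, for some $r$, the map
\[
\Xi(\by)\ =\ \left(\Psi^s(\by)_{[-r..r]}\right)_{s\in\N}
\]
is injective. The \textbf{natural extension} of $\Psi$ is the space
\[
\widehat Y\ =\ \left\{(\by^s)_{s\in\Z}\in Y^\Z\ ;\ \Psi(\by^s)=\by^{s+1}\text{ for all }s\right\}.
\]
The maps $\Psi$ and $\sigma$ act termwise on $\widehat Y$, as commuting homeomorphisms. Let $\Phi$ be a reversible CA on a one-dimensional mixing SFT $X$. We call $\Psi$ a \textbf{transpose} of $\Phi$ if there is a homeomorphism $\Theta:X\to\widehat Y$ with
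\[
\Theta\circ\sigma=\Psi\circ\Theta\qquad\text{and}\qquad\Theta\circ\Phi=\sigma\circ\Theta .
\]
Other choices of orientation amount to reflecting $X$ or $Y$, and do not affect what follows.

A measure $\mu$ on $X$ is \textbf{nonsingular} if, for every null set $E$, the set of points of $X$ which differ from some point of $E$ in only finitely many coordinates is also null. A Gibbs measure gives positive conditional probability to every admissible way of filling in a finite window. Hence it is nonsingular. We use no other property of Gibbs measures.

\begin{thm}\label{T:yes}
Let $\Phi$ be a reversible CA on a one-dimensional mixing SFT $X$, and suppose that $\Phi$ has a positively expansive transpose. Then $\Phi$ randomizes every $\sigma$-invariant nonsingular measure $\mu$.

Moreover, for any weak* neighbourhood $\mathcal V$ of $\lambda$, the set $\{t\in\N\,;\,\Phi^t\mu\notin\mathcal V\}$ has upper Banach density zero.
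\end{thm}

\begin{example}
Let $\G$ be a finite abelian group, let $f:\G\to\G$ be \emph{any} function, and define a CA on $(\G\times\G)^\Z$ by
\[
\Phi(\bx,\by)_s\ =\ \bigl(y_s,\ x_s+y_{s+1}+f(y_s)\bigr).
\]
This CA is reversible. Its transpose is $\Psi(\by)_t=y_{t+1}-y_{t-1}-f(y_t)$, which is positively expansive. So $\Phi$ randomizes every Gibbs measure. The case $\G=\Z_{/2}$, $f=0$ is Example \ref{X:intro}(b). Here $\Psi$ happens to be permutative, but Theorem \ref{T:yes} does not require this.
\end{example}

\paragraph*{Passing to a unilateral shift:} Like the duality in \cite[\S2]{Pivato}, the map $\Xi$ exchanges the roles of the automaton and the shift. Maps of the kind produced by the next lemma were studied by Boyle and Maass \cite{BM}.

\begin{lemma}\label{L:normal}
After a conjugacy, the CA of Theorem \ref{T:yes} has the following form. The space $X$ is the set of bi-infinite vertex paths in a primitive directed graph. If $X^+$ is the set of paths indexed by $\N$, then $\Phi$ descends, under the projection $X\to X^+$, to an expansive homeomorphism of $X^+$ commuting with $\sigma$.
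\end{lemma}

\begin{proof}
Send $(\by^s)_{s\in\Z}\in\widehat Y$ to the sequence $\bz$ with $z_s=\by^s_{[-r..r]}$. This map is injective, because $(z_s,z_{s+1},\ldots)=\Xi(\by^s)$. Its image is a subshift $Z$ conjugate to $X$, so $Z$ is a mixing SFT. Since $\Psi$ is surjective, the projection $Z^+$ of $Z$ to the coordinates in $\N$ equals $\Xi(Y)$. The CA $\Phi$ descends to the map $\Xi\circ\sigma\circ\Xi^{-1}$ on $Z^+$. This is an expansive homeomorphism, because the shift on $Y$ is one. Finally, replace each letter $z_s$ by the block $(z_s,\ldots,z_{s+k})$, for large $k$. This is a conjugacy of both $Z$ and $Z^+$, and it presents $Z$ by a primitive graph.
\end{proof}

A conjugacy preserves the relation of differing in finitely many coordinates, so it preserves nonsingularity. Until the end of \S\ref{S:fibre}, we assume that $\Phi$ has the form given by Lemma \ref{L:normal}. We also write $\Phi$ for the induced homeomorphism of $X^+$, and we identify $\sigma$-invariant measures on $X$ with their projections to $X^+$. This identification is a weak* homeomorphism.

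For each letter $a$, the shift maps the cylinder $[a]\subset X^+$ homeomorphically onto a clopen set. Thus $\sigma$ sends clopen sets to clopen sets, and Borel sets to Borel sets. A $\sigma$-invariant measure $\nu$ on $X^+$ has \textbf{full fibres} if, for all Borel $E\subset X^+$,
\[
\bigl(\,\nu[E]=0\,\bigr)\ \Longrightarrow\ \bigl(\,\nu[\sigma(E)]=0\,\bigr).
\]

\begin{lemma}\label{L:full}
Every $\sigma$-invariant nonsingular measure $\mu$ has full fibres.
\end{lemma}

\begin{proof}
Let $\mu[E]=0$. We may assume $E\subset[a]$ for some letter $a$. Suppose $\bx\in X$ and $(x_1,x_2,\ldots)\in\sigma(E)$. Then $(a,x_1,x_2,\ldots)\in E$. The graph is primitive, so we can change finitely many coordinates $x_s$ with $s\leq0$ to obtain a point of $X$ with zeroth letter $a$. This point belongs to the null set of points which project into $E$. By nonsingularity, the set of such $\bx$ is null. By $\sigma$-invariance, its measure is $\mu[\sigma(E)]$.
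\end{proof}

Having full fibres is not a closed condition, but it holds uniformly along $\Phi$-orbits.

\begin{lemma}\label{L:hull}
If $\mu$ has full fibres, then so does every measure in the closed convex hull of $\{\Phi^t\mu\,;\,t\in\N\}$.
\end{lemma}

\begin{proof}
The finite measure $E\mapsto\sum_a\mu[\sigma(E\cap[a])]$ is absolutely continuous with respect to $\mu$. Let $g$ be its density, and put $\delta(C)=\int\max(g-C,0)\,d\mu$. Then $\delta(C)\to0$ as $C\to\infty$. Let $\M$ be the set of $\sigma$-invariant probability measures $\nu$ such that
\begin{equation}\label{E:uniform}
\nu[\sigma(E)]\ \leq\ \delta(C)+C\,\nu[E]\qquad\text{for all $C>0$ and all clopen $E\subset X^+$.}
\end{equation}
Then $\mu\in\M$, and $\M$ is convex. It is closed, because $E$ and $\sigma(E)$ are both clopen. Also $\Phi(\M)\subset\M$, because $\Phi^{-1}(\sigma(E))=\sigma(\Phi^{-1}(E))$. So $\M$ contains the closed convex hull in question.

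Let $\nu\in\M$. Taking increasing unions, we see that (\ref{E:uniform}) holds for all open sets. A $\nu$-null set $E$ lies in open sets of arbitrarily small measure. Hence $\nu[\sigma(E)]\leq\delta(C)$ for every $C$, and so $\nu[\sigma(E)]=0$.
\end{proof}

\section{Fibre measures of invariant measures}\label{S:fibre}

Let $\nu$ be a $\sigma$-invariant probability measure on $X^+$. Disintegrate it over the map $\sigma$:
\[
\nu\ =\ \int_{X^+}\nu_\by\ d\nu[\by],
\]
where the \textbf{fibre measure} $\nu_\by$ is a probability measure on the finite set $\sigma^{-1}\{\by\}$. Our goal is:

\begin{prop}\label{P:uniform}
Suppose that $\nu$ is invariant under both $\sigma$ and $\Phi$.
\begin{itemize}
\item[{\bf(a)}] For $\nu$-almost every $\by$, the measure $\nu_\by$ is equidistributed on its support.
\item[{\bf(b)}] If $\nu$ has full fibres, then $\nu=\lambda$.
\end{itemize}
\end{prop}

We cannot assume that $\nu$ is ergodic, since it will arise as a limit of averages. Following \cite[\S4]{Pivato}, define $\eta(\bx)=\nu_{\sigma(\bx)}\{\bx\}$. In the next two lemmas, $\nu$ is as in Proposition \ref{P:uniform}.

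\begin{lemma}\label{L:eta}
$\eta\circ\Phi=\eta$, $\nu$-almost everywhere.
\end{lemma}

\begin{proof}
$\Phi$ is invertible, preserves $\nu$, and commutes with $\sigma$. So $\by\mapsto\Phi^{-1}(\nu_{\Phi(\by)})$ is also a disintegration of $\nu$ over $\sigma$. By uniqueness, $\nu_{\Phi(\by)}=\Phi(\nu_\by)$ for almost every $\by$. Put $\by=\sigma(\bx)$, and evaluate both sides on $\{\Phi(\bx)\}$.
\end{proof}

Let $\fJ$ be the sigma-algebra of sets which are $\Phi$-invariant modulo $\nu$.

\begin{lemma}\label{L:pinsker}
$\fJ\subset\sigma^{-1}(\fB)$, modulo $\nu$.
\end{lemma}

\begin{proof}
Let $\fp$ be the partition of $X^+$ according to the zeroth letter, and let $\fp_n=\bigvee_{k=0}^{n-1}\sigma^{-k}(\fp)$.

\claim{1}{$I(\fp_n;\fJ)=o(n)$.}
Since $\Phi$ is expansive, there is a finite clopen partition $\fr$ whose translates $\Phi^{-t}(\fr)$, $t\in\Z$, separate points. By compactness, any clopen partition is refined by the join of finitely many of these. Choose $R\geq1$ so that $\bigvee_{|t|\leq R}\Phi^{-t}(\fr)$ refines both $\fp$ and $\sigma^{-1}(\fr)$, and put $\fr_n=\bigvee_{|t|\leq Rn}\Phi^{-t}(\fr)$. Then $\fr_{n+1}$ refines $\sigma^{-1}(\fr_n)$, so $\fr_n$ refines $\fp_n$ by induction. Hence
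\[
I(\fp_n;\fJ)\ \leq\ I(\fr_n;\fJ)\ =\ H(\fr_n)-H(\fr_n\,|\,\fJ).
\]
After division by $2Rn+1$, both terms on the right tend to $h_\nu(\Phi,\fr)$. For the second term, this is the ergodic decomposition of entropy \cite[Thm.~8.4]{Walters}.
\claimdone{1}

Let $\fq$ be a finite $\fJ$-measurable partition. Since $\sigma$ commutes with $\Phi$, the partition $\fq_n=\bigvee_{k=0}^{n-1}\sigma^{-k}(\fq)$ is also $\fJ$-measurable. Given $\epsilon>0$, choose $m$ with $H(\fq\,|\,\fp_m)<\epsilon$. Then
\[
H(\fq_n)\ =\ I(\fp_{n+m};\fq_n)+H(\fq_n\,|\,\fp_{n+m})\ \leq\ I(\fp_{n+m};\fJ)+n\epsilon .
\]
By Claim 1, $h_\nu(\sigma,\fq)\leq\epsilon$. As $\epsilon$ is arbitrary,
\[
H\bigl(\fq\,\big|\,\sigma^{-1}(\fB)\bigr)\ \leq\ H\Bigl(\fq\ \Big|\ \bigvee_{k\geq1}\sigma^{-k}(\fq)\Bigr)\ =\ h_\nu(\sigma,\fq)\ =\ 0.
\]
So $\fq$ is $\sigma^{-1}(\fB)$-measurable modulo $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:uniform}]
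{\bf(a)} By Lemmas \ref{L:eta} and \ref{L:pinsker}, there is a measurable function $\theta$ with $\eta=\theta\circ\sigma$ almost everywhere. So for almost every $\by$, each atom of $\nu_\by$ has mass $\theta(\by)$.

{\bf(b)} The set $E=\{\eta=0\}$ is $\nu$-null, so $\sigma(E)$ is $\nu$-null. Thus for almost every $\by$, the support of $\nu_\by$ is all of $\sigma^{-1}\{\by\}$. Let $N(b)$ be the number of letters which may precede the letter $b$. By {\bf(a)}, $\nu_\by$ gives mass $1/N(y_0)$ to each point of the fibre. Therefore, for each path $a_0a_1\ldots a_n$,
\[
\nu[a_0a_1\ldots a_n]\ =\ \frac{\nu[a_n]}{N(a_1)\cdots N(a_n)}.
\]
In particular, $(\nu[a])_a$ is a stationary vector for the Markov chain which moves from a letter to a uniformly chosen predecessor. That chain is irreducible, so the vector is unique.

Hence at most one $(\sigma,\Phi)$-invariant measure has full fibres. Now $\lambda$ is $\Phi$-invariant, because it is the unique measure of maximal entropy. It has full fibres by Lemma \ref{L:full}, because it is a fully supported Markov measure on $X$. So $\nu=\lambda$.
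\end{proof}

\begin{proof}[Proof of Theorem \ref{T:yes}]
Let $T_1,T_2,\ldots$ be intervals in $\N$ whose lengths tend to infinity. On the compact convex set of $\sigma$-invariant probability measures, consider the distributions
\[
P_k\ =\ \frac1{|T_k|}\sum_{t\in T_k}\delta_{\Phi^t\mu}.
\]
Let $P$ be a limit point of $(P_k)$, and let $\nu$ be its barycentre. Then $\nu$ is a limit point of the averages $|T_k|^{-1}\sum_{t\in T_k}\Phi^t\mu$, so it is $\Phi$-invariant. It has full fibres by Lemmas \ref{L:full} and \ref{L:hull}. Proposition \ref{P:uniform}{\bf(b)} gives $\nu=\lambda$.

Since $\lambda$ is $\sigma$-ergodic, it is an extreme point, and so $P=\delta_\lambda$. Thus, for every neighbourhood $\mathcal V$ of $\lambda$, the proportion of $t\in T_k$ with $\Phi^t\mu\notin\mathcal V$ tends to zero. This is the second assertion. The first follows by diagonalizing over a countable base of neighbourhoods of $\lambda$.
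\end{proof}

\section{Majority Cellular Automata}\label{S:majority}

A CA $\Phi:X\to X$ is \textbf{topologically exact} if, for each nonempty open set $U$, there is some $t$ with $\Phi^t(U)=X$. This implies strong transitivity. In this section and the next, we prove:

\begin{thm}\label{T:no}
Let $d\geq4$. There are an alphabet $\A$ with $2^{12}$ letters, a letter $o\in\A$, and a CA $\Phi:\A^{\Z^d}\to\A^{\Z^d}$ with the following properties.
\begin{itemize}
\item[{\bf(a)}] For each $\epsilon>0$ there is $p>0$ such that, for every Bernoulli measure $\mu$ with $\mu[x_0\neq o]\leq p$,
\[
\mu\left\{\bx\ ;\ \Phi^t(\bx)_0=o\text{ for all }t\in\N\right\}\ \geq\ 1-\epsilon .
\]
\item[{\bf(b)}] $\Phi$ is topologically exact.
\end{itemize}
\end{thm}

A fully supported Bernoulli measure is the Gibbs measure of a single-site interaction. With $\epsilon=1/2$, part {\bf(a)} gives $(\Phi^t\mu)[x_0=o]\geq1/2$ for all $t$, whereas $\lambda[x_0=o]=2^{-12}$. So $\Phi^t\mu$ does not approach $\lambda$ along any sequence of times, and the answer to Question \ref{Q:transitive} is negative.

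It suffices to treat $d=4$. For $d>4$, let the four-dimensional CA act separately on each translate of $\Z^4$ in $\Z^d$. Part {\bf(a)} is unchanged. Part {\bf(b)} persists, because the CA is surjective and a cylinder set involves only finitely many translates.

\paragraph*{The alphabet:} Let $\I=\{1,2,3,4\}$ and $\G=\Z_{/4}$. Let $e_i\in\Z^4$ and $f_i\in\G^4$, for $i\in\I$, be the standard generators. The \textbf{height} of $v\in\Z^4$ is $v_1+v_2+v_3+v_4$. Define
\[
\A\ =\ \left\{(u,w)\ ;\ u\subset\I,\ \ w=(w^1,w^2,w^3,w^4)\in\G^4\right\},\qquad o=(\emptyset,0).
\]
We regard $u$ as a set of arrows, and $w^1,\ldots,w^4$ as four layers. A letter $(u,w)$ is \textbf{cold} if $w^i=0$ for at least one $i$.

For $S\subset\I$, let $a_S\in\G^4$ have coordinates $2$ on $S$ and $1$ off $S$. For $i\in\I$, let $b_i\in\G^4$ have $i$th coordinate $1$ and all other coordinates $3$. The $24$ vectors $a_S$, $b_i$ and $b_i+f_i$ are distinct, and none has a zero coordinate. Define an involution $\pi:\A\to\A$ by
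\begin{equation}\label{E:pi}
\pi(u,a_S)=(u\triangle S,\,a_S),\qquad \pi(u,b_i)=(u,\,b_i+f_i),\qquad \pi(u,b_i+f_i)=(u,b_i),
\end{equation}
with all other letters fixed. In particular, \emph{$\pi$ fixes every cold letter}. We let $\pi$ act on configurations cell by cell.

\paragraph*{The local rule:} For $\alpha,\beta,\gamma\in\G$, let $\maj(\alpha,\beta,\gamma)$ be $\beta$ if $\beta=\gamma$, and $\alpha$ otherwise. If two of the arguments agree, then $\maj$ returns their common value. Adding a constant to all three arguments adds it to the result. For a configuration $(\bu,\bw)\in\A^{\Z^4}$, put
\[
m^i_v(\bu,\bw)\ =\
\begin{cases}
w^i_{v+e_j},\ \text{ where } j=\min(u_v\setminus\{i\}), &\text{if } u_v\setminus\{i\}\neq\emptyset,\\[4pt]
\maj\bigl(w^i_{v+e_j}\ ;\ j\in\I\setminus\{i\}\bigr), &\text{if } u_v\setminus\{i\}=\emptyset,
\end{cases}
\]
where the arguments of $\maj$ are listed in increasing order of $j$. Define two CA by
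\[
\Delta(\bu,\bw)=(\bu,\by),\quad\text{where}\quad y^i_v=w^i_v-m^i_v(\bu,\bw),\qquad\text{and}\qquad\Phi=\Delta\circ\pi .
\]

For $i\in\I$ and $s\in\Z$, the \textbf{slice} $H(i,s)$ is $\{v\in\Z^4\,;\,v_i=s\}$. Let $\K$ be the group of all $\bk\in(\G^4)^{\Z^4}$ such that, for each $i$ and $s$, the $i$th layer of $\bk$ is constant on $H(i,s)$. Although $\Delta$ is not a homomorphism, $\K$ plays the part of its kernel.

\begin{lemma}\label{L:kernel}
$\Delta$ is surjective, and $\Delta(\bu,\bw+\bk)=\Delta(\bu,\bw)$ for all $\bk\in\K$.
\end{lemma}

\begin{proof}
Fix $(\bu,\by)$ and $N\in\N$. Put $w_v=0$ at all cells of height at least $N$. At lower cells, define $w^i_v=y^i_v+m^i_v(\bu,\bw)$ by downward induction on the height. Then $\Delta(\bu,\bw)$ agrees with $(\bu,\by)$ below height $N$. Any limit point of these configurations, as $N\to\infty$, is a preimage of $(\bu,\by)$.

The function $m^i_v$ reads $\bw$ only in layer $i$, and only on the slice $H(i,v_i)$. Adding $\bk$ therefore adds the same constant to $w^i_v$ and to $m^i_v$.
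\end{proof}

\paragraph*{Frozen cells:} A set $E\subset\Z^4$ is \textbf{saturated} if $v\in E$ whenever at least two of $v+e_1,\ldots,v+e_4$ lie in $E$. Let $\overline E$ be the smallest saturated set containing $E$. This is a closure of the kind used in bootstrap percolation. A cell is \textbf{frozen} for $\bx$ if it lies outside $\overline{E(\bx)}$, where $E(\bx)=\{v\,;\,x_v\neq o\}$.

\begin{lemma}\label{L:frozen}
If $v$ is frozen for $\bx$, then $\Phi^t(\bx)_v=o$ for all $t\in\N$.
\end{lemma}

\begin{proof}
Let $E$ be saturated, and suppose that $\bx$ equals $o$ outside $E$. It is enough to show that $\Phi(\bx)$ does too. The letter $o$ is cold, so $\pi(\bx)=(\bu,\bw)$ equals $o$ outside $E$. Let $v\notin E$. Then $u_v=\emptyset$, $w_v=0$, and at least three of the cells $v+e_j$ lie outside $E$. For each $i$, at least two arguments of the majority defining $m^i_v$ are thus zero. So $m^i_v=0$, and $\Phi(\bx)_v=o$.
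\end{proof}

We need the following form of Toom's stability theorem \cite{Toom}.

\begin{prop}[Toom]\label{P:toom}
Let $\Gamma$ be a CA on $\{0,1\}^{\Z^k}$ whose local rule is nondecreasing in each variable. Suppose that $\Gamma$ fixes the zero configuration, and sends every configuration with finitely many ones to zero in finitely many steps. Then for each $\epsilon>0$ there is $p>0$ with the following property. Start from zero and iterate $\Gamma$, setting each cell to $1$ after each step, independently, with probability at most $p$. Then each cell, at each time, equals $1$ with probability at most $\epsilon$.\hfill$\Box$
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:no}{\bf(a)}]
Let $\Gamma$ be the CA on $\{0,1\}^{\Z^3}$ with neighbourhood $\{0,e_1,e_2,e_3\}$ which outputs $1$ exactly when at least two of its four inputs are $1$. Regard $v\in\Z^4$ as the cell $(v_1,v_2,v_3)$ at the time $-(v_1+v_2+v_3+v_4)$. The four inputs of $v$ are then $v+e_1,\ldots,v+e_4$.

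Every product of four intervals is saturated. Indeed, if it contains $v+e_j$ and $v+e_k$ with $j\neq k$, then each coordinate of $v$ lies in the required interval. So the space-time diagram of a finite configuration under $\Gamma$ has all its ones in a bounded box. Thus $\Gamma$ satisfies the hypotheses of Proposition \ref{P:toom}. Let $p$ be the number given there.

Let $\bx$ be $\mu$-random, and let $E_N$ be the set of cells of $E(\bx)$ of height at most $N$. The indicator of $\overline{E_N}$ is the space-time diagram of the noisy process in Proposition \ref{P:toom}, started at time $-N-1$, with $E_N$ as the noise. So $\mu[0\in\overline{E_N}]\leq\epsilon$. The sets $\overline{E_N}$ increase, and their union is saturated, so it equals $\overline{E(\bx)}$. Hence $0$ is frozen with probability at least $1-\epsilon$. Now apply Lemma \ref{L:frozen}.
\end{proof}

The contrast with \S\ref{S:fibre} can be seen in the fibres. Write $\bx\sim\bx'$ if $\pi(\bx)=(\bu,\bw)$ and $\pi(\bx')=(\bu,\bw+\bk)$ for some $\bk\in\K$. By Lemma \ref{L:kernel}, each fibre of $\Phi$ is a union of $\sim$-classes, and each class is uncountable.

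\begin{cor}
Let $\mu$ be as in Theorem \ref{T:no}{\bf(a)}, with $d=4$ and $\epsilon<1/2$. Let $\nu$ be a limit point of the Ces\`aro averages of $(\Phi^t\mu)$. Then $\nu$ is carried by a set which meets each $\sim$-class at most once.
\end{cor}

\begin{proof}
Let $V(\bx)$ be the set of cells $v$ with $\Phi^t(\bx)_v=o$ for all $t$. The measure $\mu$ is ergodic under the translations parallel to any slice. So, almost surely, $V(\bx)$ has density greater than $1/2$ in every slice. Take a limit of the averaged joint laws of $(\Phi^t(\bx),V(\bx))$. The law of the second component does not change, and the condition that the first component equals $o$ on the second is closed. So $\nu$-almost every configuration equals $o$ on a subset of density greater than $1/2$ in every slice. Two such configurations both equal $o$ at some common cell of each slice. If they are equivalent, this forces $\bk=0$.
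\end{proof}

\section{Strong transitivity}\label{S:transitive}

We now prove Theorem \ref{T:no}{\bf(b)}. Each time we take a preimage, Lemma \ref{L:kernel} lets us choose one constant for each slice. We first use these choices to bring any configuration to a standard form in a large box, one cell at a time. We then show that this process can be reversed inside the box.

Fix $n\geq1$ and let $Q=[0..n]^4$. A set $S\subset Q$ is an \textbf{upper set} if $v\in S$ and $v+e_j\in Q$ imply $v+e_j\in S$. If $S\neq Q$ is an upper set, and $v$ has maximal height in $Q\setminus S$, then $S\cup\{v\}$ is an upper set.

For $v\in Q$, put $u^*_v=\{j\in\I\,;\,v_j<n\}$. A configuration $(\bu,\bw)$ is \textbf{guided} on $S$ if $u_v=u^*_v$ for all $v\in S$. It is \textbf{clean} on $S$ if, in addition, $w_v=0$ for all $v\in S$.

For $s\in[0..n]$, the \textbf{root} $r(i,s)$ is the cell with $i$th coordinate $s$ and all other coordinates $n$. The \textbf{$i$-depth} of $v\in Q$ is
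\[
d_i(v)\ =\ \sum_{j\neq i}(n-v_j)\ \in\ [0..3n].
\]
Thus $d_i(v)=0$ exactly when $v=r(i,v_i)$. If $d_i(v)>0$, then $u^*_v\setminus\{i\}$ is nonempty, and we put $p_i(v)=v+e_j$, where $j=\min(u^*_v\setminus\{i\})$. The cell $p_i(v)$ lies in $Q\cap H(i,v_i)$ and has $i$-depth $d_i(v)-1$.

A \textbf{control} is an array $\bc=(c_{i,s})\in\G^{\I\times[0..n]}$. A \textbf{$\bc$-lift} of $\bx=(\bu,\by)$ is a configuration $(\bu,\bw)\in\Delta^{-1}\{\bx\}$ such that
\begin{equation}\label{E:root}
w^i_{r(i,s)}\ =\ y^i_{r(i,s)}+c_{i,s}\qquad\text{for all $i\in\I$ and $s\in[0..n]$.}
\end{equation}
We then call $\pi(\bu,\bw)$ a \textbf{$\bc$-predecessor} of $\bx$. Since $\pi$ is an involution, it is a $\Phi$-preimage of $\bx$.

\begin{lemma}\label{L:lift}
Let $\bx=(\bu,\by)$ be any configuration.
\begin{itemize}
\item[{\bf(a)}] $\bx$ has a $0$-lift. Adding $c_{i,s}$ to its $i$th layer on $H(i,s)$, for all $i$ and $s\in[0..n]$, gives a $\bc$-lift.
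\item[{\bf(b)}] If $\bx$ is guided on an upper set $S$, then every $\bc$-lift $(\bu,\bw)$ satisfies
\[
w^i_z\ =\ c_{i,z_i}+\sum_{k=0}^{d_i(z)}y^i_{p_i^k(z)}\qquad\text{for all $z\in S$ and $i\in\I$.}
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\bf(a)} follows from Lemma \ref{L:kernel}, since (\ref{E:root}) imposes one condition on layer $i$ in each slice $H(i,s)$. For {\bf(b)}, if $z\in S$ and $d_i(z)>0$, then $p_i(z)\in S$ and $w^i_z=y^i_z+w^i_{p_i(z)}$. Iterate until the root is reached, and apply (\ref{E:root}).
\end{proof}

The next lemma is the main step. To alter a cell $v$, we disturb the four slices through $v$. Every other cell misses one of these slices, so the cells already cleaned stay cold, and $\pi$ does not touch them.

\begin{lemma}\label{L:capture}
Let $S$ and $S\cup\{v\}$ be upper sets, with $v\notin S$, and let $\bx$ be clean on $S$. By taking at most $6n+15$ successive predecessors, we can pass from $\bx$ to a configuration which is clean on $S\cup\{v\}$. All the controls used satisfy $c_{i,s}=0$ whenever $s\neq v_i$.
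\end{lemma}

\begin{proof}
A \textbf{profile} is a quadruple $F=(F^1,\ldots,F^4)$ of functions $[0..3n]\to\G$. Say that $(\bu,\by)$ is \textbf{tame with profile $F$} if it is guided on $S$ and, for all $z\in S$ and $i\in\I$,
\[
y^i_z\ =\ \begin{cases}F^i(d_i(z))&\text{if }z_i=v_i,\\ 0&\text{if }z_i\neq v_i.\end{cases}
\]
Its \textbf{error}, relative to $F$, is the vector $\varepsilon\in\G^4$ given by $\varepsilon^i=y^i_v-F^i(d_i(v))$. Each $z\in S$ differs from $v$ in some coordinate, so a tame configuration is cold at every cell of $S$.

We identify $\gamma\in\G^4$ with the control having $c_{i,v_i}=\gamma^i$ and all other entries zero. For $f:[0..3n]\to\G$ and $\alpha\in\G$, define $(\Sigma_\alpha f)(k)=\alpha+f(0)+f(1)+\cdots+f(k)$.

\claim{1}{Let $(\bu,\by)$ be tame with profile $F$. Then its $\gamma$-lifts and $\gamma$-predecessors are tame with profile $(\Sigma_{\gamma^i}F^i)_{i\in\I}$. If $u_v=u^*_v$, then the error of each $\gamma$-lift, relative to this new profile, equals the error of $(\bu,\by)$.}
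For lifts, the first statement is Lemma \ref{L:lift}{\bf(b)}. A tame lift is cold on $S$, so $\pi$ does not change it there. This gives the statement for predecessors. If $u_v=u^*_v$, apply Lemma \ref{L:lift}{\bf(b)} to the upper set $S\cup\{v\}$. The cells $p_i^k(v)$ with $k\geq1$ lie in $S\cap H(i,v_i)$, so
\[
w^i_v\ =\ \gamma^i+y^i_v+\sum_{k<d_i(v)}F^i(k)\ =\ \varepsilon^i+(\Sigma_{\gamma^i}F^i)(d_i(v)).
\]
This is the second statement.
\claimdone{1}

\claim{2}{Start with any $f:[0..3n]\to\G$, and repeatedly replace $f$ by $\Sigma_\alpha f$, each time choosing $\alpha$ so that $(\Sigma_\alpha f)(3n)=0$. After $3n+1$ steps, $f$ is identically zero.}
Let $0\leq k\leq3n$. If $f$ vanishes at the last $k$ points of $[0..3n]$, then $\Sigma_\alpha f$ is constant on the last $k+1$ points. By the choice of $\alpha$, it vanishes there.
\claimdone{2}

At each step we fix a $0$-lift, and form the $\gamma$-lift $(\bu,\bw)$ from it as in Lemma \ref{L:lift}{\bf(a)}. This adds $\gamma$ to $w_v$. So, independently for each $i$, we can use $\gamma^i$ for one of two purposes: to give $w^i_v$ any value we like, or to carry out a step of Claim 2 on $F^i$. The configuration $\bx$ is tame with the zero profile, and we update the profile as in Claim 1. There are four stages.

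\smallskip
\emph{Stage 1: setting the arrows.} Choose $\gamma$ so that $w_v=a_{u_v\triangle u^*_v}$. By (\ref{E:pi}), the predecessor has arrows $u^*_v$ at $v$.

\smallskip
\emph{Stage 2: removing the error.} Choose $\gamma$ so that $w_v=b_i$. Then $\pi$ keeps the arrows at $v$, and adds $f_i$ to $w_v$. By Claim 1, the step adds $f_i$ to the error. After at most three such steps for each $i$, the error is zero.

\smallskip
\emph{Stage 3: clearing the first layer.} For $3n+1$ steps, choose $\gamma^1$ as in Claim 2, choose $\gamma^2$ so that $w^2_v=0$, and put $\gamma^3=\gamma^4=0$. Each lift is cold at $v$, so the arrows at $v$ are unchanged and the error stays zero. At the end, $F^1=0$.

\smallskip
\emph{Stage 4: clearing the other layers.} For $3n+1$ steps, put $\gamma^1=0$, and choose $\gamma^2,\gamma^3,\gamma^4$ as in Claim 2. Then $F^1$ stays zero. As the error is zero, each lift has $w^1_v=0$. So again each lift is cold at $v$, and neither the arrows nor the error change.

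\smallskip
The profile and the error are now both zero, so the configuration is clean on $S\cup\{v\}$. We used at most $1+12+2(3n+1)=6n+15$ steps.
\end{proof}

Let $\partial Q=\{v\in Q\,;\,v_i=n\text{ for some }i\}$. This is an upper set. A pattern $(\bu,\by)\in\A^Q$ is \textbf{shielded} if it is guided on $\partial Q$, and $y^i_v=0$ whenever $v_i=n$. Let $\mathcal S$ be the finite set of shielded patterns. A control is \textbf{interior} if $c_{i,n}=0$ for all $i$.

\begin{lemma}\label{L:shield}
For each interior control $\bc$, there is a permutation $B_\bc$ of $\mathcal S$ with the following property. If $\bx|_Q\in\mathcal S$, and $\bx'$ is any $\bc$-predecessor of $\bx$, then $\bx'|_Q=B_\bc(\bx|_Q)$.
\end{lemma}

\begin{proof}
Let $\bx=(\bu,\by)$ be shielded on $Q$, and let $(\bu,\bw)$ be a $\bc$-lift. For $v\in Q$ and $i\in\I$, we have
\begin{equation}\label{E:closed}
w^i_v-y^i_v\ =\ \begin{cases}c_{i,v_i}&\text{if }d_i(v)=0,\\ m^i_v(\bu,\bw)&\text{if }d_i(v)>0.\end{cases}
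\end{equation}
In the second case, $m^i_v$ reads $\bw$ only at cells of $Q$ which are higher than $v$. Indeed, if $v\notin\partial Q$ then all four cells $v+e_j$ lie in $Q$, while if $v\in\partial Q$ then $m^i_v=w^i_{p_i(v)}$. By downward induction on the height, (\ref{E:closed}) determines $(\bu,\bw)|_Q$ from $(\bu,\by)|_Q$. Conversely, (\ref{E:closed}) expresses $(\bu,\by)|_Q$ in terms of $(\bu,\bw)|_Q$.

Apply Lemma \ref{L:lift}{\bf(b)} to $\partial Q$. Since $c_{i,n}=0$, it shows that $w^i_v=0$ whenever $v\in Q$ and $v_i=n$. So $(\bu,\bw)|_Q$ is shielded. In particular it is cold on $\partial Q$, so its image under $\pi$ is also shielded. Thus $\bx|_Q\mapsto\pi(\bu,\bw)|_Q$ is a well-defined injection of the finite set $\mathcal S$ into itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:no}{\bf(b)}]
Since $\Phi$ commutes with translations, it suffices to treat the cylinder set $U$ of an arbitrary pattern on $[0..n-1]^4=Q\setminus\partial Q$. Extend this pattern to a pattern $P\in\A^Q$ which is clean on $\partial Q$. Let $C\in\A^Q$ be the pattern which is clean on all of $Q$. Both $P$ and $C$ are shielded.

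\claim{1}{There is some $M$ such that every configuration has a $\Phi^M$-preimage which equals $C$ on $Q$.}
Start from the empty upper set, and add one cell at a time using Lemma \ref{L:capture}. We reach $C$ in at most $M=(6n+15)(n+1)^4$ steps. By Lemma \ref{L:lift}{\bf(b)}, $B_0(C)=C$, so we can make the number of steps exactly $M$.
\claimdone{1}

\claim{2}{There is some $L$ such that every configuration which equals $C$ on $Q$ has a $\Phi^L$-preimage in $U$.}
Take any configuration which equals $P$ on $Q$. Starting from the upper set $\partial Q$, add the remaining cells one at a time using Lemma \ref{L:capture}. All coordinates of these cells are less than $n$, so all the controls used are interior. By Lemma \ref{L:shield},
\[
C\ =\ B_{\bc_k}\circ\cdots\circ B_{\bc_1}(P)
\]
for some interior controls $\bc_1,\ldots,\bc_k$. The inverse of a permutation of a finite set is a positive power of it. So there are also interior controls $\bc'_1,\ldots,\bc'_L$ with
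\[
P\ =\ B_{\bc'_L}\circ\cdots\circ B_{\bc'_1}(C).
\]
Now let $\bx$ be \emph{any} configuration equal to $C$ on $Q$, and take successive predecessors with the controls $\bc'_1,\ldots,\bc'_L$. By Lemma \ref{L:shield}, the result equals $P$ on $Q$, so it lies in $U$.
\claimdone{2}

Together, the two claims give $\Phi^{M+L}(U)=\A^{\Z^4}$.
\end{proof}

\subsection*{Conclusion}

The two questions of Kari and Taati have opposite answers. For a reversible CA with a positively expansive transpose, the limits of a Gibbs measure charge whole fibres, and Pivato's equidistribution argument then identifies them. A strongly transitive CA may have very large fibres, but nothing forces the limits to charge them. In particular, the absence of conservation laws does not imply approach to the measure of maximal entropy, even for a topologically exact CA.

Our construction uses four dimensions. The majority vote needs three, and the fourth supplies infinitely many parallel slices with independent constants. Is there a counterexample to Question \ref{Q:transitive} with $d\leq3$? In particular, does every positively expansive CA on $\A^\Z$ randomize every Gibbs measure?

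Finally, Theorem \ref{T:no} concerns Bernoulli measures concentrated near the letter $o$. Does the same CA randomize the Bernoulli measures close to $\lambda$? If so, randomization itself undergoes a phase transition as the initial measure varies.

\end{document}
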